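\documentclass[10pt,leqno]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{Lemma}{\bf LEMMA}[section]
\newtheorem{Theorem}[Lemma]{\bf THEOREM}
\newtheorem{Example}[Lemma]{\bf EXAMPLE}

\newcommand{\di}{\Diamond}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Varieties of Regular Pseudocomplemented Kleene Algebras with the Amalgamation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the varieties of regular pseudocomplemented Kleene algebras that have the amalgamation property. Of the $2^{\omega}$ varieties, exactly six have it, and the only one of these that is not of range $1$ is the variety of all such algebras. We deduce that exactly five normal extensions of the modal logic $\mathsf{KTB}$ have the Craig interpolation property. The same five are the only ones with deductive interpolation, with weak interpolation, or with the projective Beth property. No assumption of finite range, finite axiomatisability or Kripke completeness is made.
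\end{abstract}

\section{Introduction}\label{SA}

A {\it pseudocomplemented Kleene algebra} is an algebra $(A;\wedge,\vee,{}^\ast,{}^\prime,0,1)$ consisting of a bounded distributive lattice, its pseudocomplementation ${}^\ast$, and an order-reversing involution ${}^\prime$ for which $x\wedge x^\prime\leq y\vee y^\prime$. It is {\it regular} if $x^\ast=y^\ast$ and $x^{\prime\ast}=y^{\prime\ast}$ together imply $x=y$. The regular algebras form a variety $\mathbf K$. Writing $x^{n(\prime\ast)}$ for the result of applying $x\mapsto x^{\prime\ast}$ $n$ times, the subvariety $\mathbf K_n$ of algebras of {\it range} $n$ is defined by
\[(x\wedge x^{\prime\ast})^{n(\prime\ast)}\approx(x\wedge x^{\prime\ast})^{(n+1)(\prime\ast)}.\]

These varieties were investigated by Adams, Sankappanavar and Vaz de Carvalho \cite{ASV}, who showed that the subvarieties of $\mathbf K_1$ form a chain
\begin{equation}\label{chain}
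\mathbf T<\mathbf B<\mathbf C_1<\mathbf C_2<\mathbf C_3<\cdots<\mathbf K_1.
\end{equation}
Here $\mathbf T$ is trivial, $\mathbf B$ is the variety of Boolean algebras, and $\mathbf C_n$ is generated by an algebra whose lattice is obtained by identifying the top of one copy of $\mathbf 2^n$ with the bottom of another. In particular, $\mathbf C_1=\mathbf K_0$. They also showed that $\mathbf K_2$ has $2^\omega$ subvarieties and is not locally finite, and they doubted that its lattice of subvarieties can be usefully described.

When a lattice of varieties is this large, one asks instead which of its members have the main structural properties. A variety $\mathbf V$ has the {\it amalgamation property} if any two embeddings $f_i\colon A_0\to A_i$, $i=1,2$, between its members have an {\it amalgam} in $\mathbf V$, that is, there are $A\in\mathbf V$ and embeddings $g_i\colon A_i\to A$ with $g_1f_1=g_2f_2$. The property holds in exactly five varieties of distributive $p$-algebras (Gr\"atzer and Lakser \cite{GL}), eight varieties of Heyting algebras (Maksimova \cite{Ma77}) and three varieties of lattices (Day and Je\v zek \cite{DJ}). For certain finitely generated varieties, $\mathbf K_0$ amongst them, it was studied by Cornejo and Sankappanavar \cite{CS}.

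We give the corresponding classification for $\mathbf K$. The negative part of the proof uses only the following weak form of amalgamation.
\begin{itemize}
\item[$(\dagger)$] Any two embeddings of a finite algebra into simple members of the variety have an amalgam in the variety.
\end{itemize}

\begin{Theorem}\label{A1}
For a subvariety $\mathbf V$ of $\mathbf K$, the following are equivalent:

{\rm (1)} $\mathbf V$ has the amalgamation property,

{\rm (2)} $\mathbf V$ satisfies $(\dagger)$,

{\rm (3)} $\mathbf V$ is one of $\mathbf T$, $\mathbf B$, $\mathbf K_0$, $\mathbf C_2$, $\mathbf K_1$, $\mathbf K$.
\end{Theorem}

The algebras of $\mathbf K$ are closely tied to reflexive symmetric relations (see J\"arvinen and Radeleczki \cite{JR}), and so to the modal logic $\mathsf{KTB}$ of such relations. In modal logic, amalgamation corresponds to interpolation. Maksimova \cite{Ma79} proved that only finitely many normal extensions of $\mathsf{S4}$ have interpolation, and her list has recently been completed by Santschi and Vooijs \cite{SV}. Her work covers the extensions of $\mathsf{S5}$, which correspond to the chain \eqref{chain}, and Karpenko \cite{Kar} treated the extensions of the logic of inequality. Much less has been known above $\mathsf{KTB}$. Kostrzycka \cite{Ko12,Ko16} found infinite families of extensions without interpolation but, to our knowledge, it was not known whether the extensions with interpolation are finite, or even countable, in number. We prove the following, the properties concerned being defined in Section \ref{SG}.

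\begin{Theorem}\label{A2}
For a normal extension $\Lambda$ of $\mathsf{KTB}$, the following are equivalent:

{\rm (1)} $\Lambda$ has the Craig interpolation property,

{\rm (2)} $\Lambda$ has the deductive interpolation property,

{\rm (3)} $\Lambda$ has the projective Beth property,

{\rm (4)} $\Lambda$ has the weak interpolation property,

{\rm (5)} $\Lambda$ is $\mathsf{KTB}$, $\mathsf{S5}$, the logic of the two-element cluster, the logic of one reflexive point, or the inconsistent logic.
\end{Theorem}

That the five logics have interpolation is classical (see \cite{GM}). The work lies in excluding all the others. Since there are Kripke incomplete extensions of $\mathsf{KTB}$ \cite{Mi07a}, we cannot argue with finite or complete algebras, and every set that we construct has to be clopen. Starting from any algebra outside $\mathbf K_1$, we use repeated amalgamation to force finite algebras into the variety, until there are enough of them to generate $\mathbf K$.

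Section \ref{SB} recalls the two dualities that we need, and Section \ref{SC} reduces the problem to one about graphs on Stone spaces. In Section \ref{SD} we split such a graph into arbitrarily many dominating sets. In Section \ref{SE} we map it onto a path with three vertices, and in Section \ref{SF} onto regular graphs of arbitrarily large girth. Theorems \ref{A1} and \ref{A2} are proved in Section \ref{SG}. Section \ref{SH} shows that the Kleene inequality is essential.

\section{Preliminaries}\label{SB}

For universal algebra we refer to \cite{BS}, and for modal algebras to \cite{CZ}. Simple algebras are non-trivial. Every non-trivial algebra considered here has a simple quotient, and every homomorphism from a simple algebra to a non-trivial one is an embedding. Hence an amalgam of two simple algebras may always be taken to be simple.

We use Priestley duality as presented in \cite[Section 2 and Theorem 3.1]{ASV}. The dual of $A\in\mathbf K$ is a Priestley space $P$ with a continuous order-reversing involution $\zeta$. Every point $x$ is minimal or maximal and is comparable with $\zeta(x)$, and the set $\mathrm{Min}(P)$ of minimal points is closed. The elements of $A$ are the clopen decreasing sets $Y$, with $Y^\ast=P\sm[Y)$ and $Y^\prime=P\sm\zeta(Y)$. The quotients of $A$ correspond to the {\it $pm$-subspaces}: the closed sets that contain, with each point, its image under $\zeta$ and the minimal points below it.

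A {\it $KTB$-algebra} is a Boolean algebra with an operation $\di$ that preserves finite joins, satisfies $a\leq\di a$, and for which $a\wedge\di b=0$ if and only if $b\wedge\di a=0$. We put $\Box a=\neg\di\neg a$. These algebras form a variety $\mathbf{KTB}$, which is generated by its finite members \cite{CZ}. Its subvarieties correspond to the normal extensions of $\mathsf{KTB}$, and $\mathbf{S5}$ is the subvariety defined by $\di^2x\approx\di x$.

A $KTB$-algebra is the algebra of clopen sets of a Stone space $X$ carrying a closed, reflexive and symmetric relation $\sim$, where
\[N(x)=\{y\colon y\sim x\}\quad\mbox{and}\quad\di U=\{x\colon N(x)\cap U\neq\emptyset\}.\]
We regard $X$ as a graph and speak of its paths, distances and components. The points of $N(x)$, including $x$ itself, are the {\it neighbours} of $x$. Quotients correspond to closed sets $Z$ with $\di Z=Z$. By compactness, a non-trivial $KTB$-algebra is simple if and only if, for each $a\neq0$, there is $r$ with $\di^ra=1$.

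A {\it reduction} is a continuous surjection $h$ such that $h(N(x))=N(h(x))$ for all $x$. Reductions are dual to embeddings. For a graph $G$, let $G^+$ be the $KTB$-algebra of all subsets of $G$, and let $C_n$ be this algebra for the complete graph on $n$ vertices. The finite simple members of $\mathbf{S5}$ are the algebras $C_n$. Loops are disregarded when we speak of the edges, degrees or girth of a finite graph.

\section{Skeletons and simple algebras}\label{SC}

For $A\in\mathbf K$, the {\it skeleton} $\Sk(A)$ is the Boolean algebra $\{a^\ast\colon a\in A\}$ with the operation $\Box a=a^{\prime\ast}$. In the other direction we use a construction that goes back to Kalman \cite{Kal} (compare \cite{JR}). For a $KTB$-algebra $B$, let
\[L(B)=\{(a,b)\in B^2\colon\di b\leq a\},\quad(a,b)^\prime=(\neg b,\neg a),\quad(a,b)^\ast=(\neg a,\neg\di a),\]
with lattice operations defined coordinatewise. A direct check shows that $L(B)\in\mathbf K$ and that $a\mapsto(a,\Box a)$ is an isomorphism from $B$ onto $\Sk(L(B))$. Both constructions are functors that preserve products, embeddings and surjections. The algebra $L(C_n)$ is the generator of $\mathbf C_n$ in \eqref{chain}; see \cite[Theorem 5.4]{ASV}.

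\begin{Lemma}\label{C1}
Let $A\in\mathbf K$. Then

{\rm (1)} $\Sk(A)$ is a $KTB$-algebra and $\eta(a)=(a^{\ast\ast},a^{\prime\ast})$ defines an embedding of $A$ into $L(\Sk(A))$,

{\rm (2)} $A\in\mathbf K_1$ if and only if $\Sk(A)\in\mathbf{S5}$,

{\rm (3)} restriction is a bijection from the congruences of $A$ to those of $\Sk(A)$,

{\rm (4)} if $A$ is simple and $|A|>2$, then $\eta$ is an isomorphism.
\end{Lemma}

\begin{proof}
Let $P$ be the dual of $A$ and $X=\mathrm{Min}(P)$. The map $Y\mapsto Y\cap X$ identifies the Boolean algebra $\Sk(A)$ with the clopen subsets of $X$. For $x,y\in X$, put $x\sim y$ if $x\leq\zeta(y)$. This relation is closed, reflexive and symmetric, and it induces the operation $\Box$.

(1) We have $\eta(Y)=(Y\cap X,\zeta(Y)\cap X)$. This pair lies in $L(\Sk(A))$ because $Y$ is decreasing. The formulas for $Y^\ast$ and $Y^\prime$ show that $\eta$ is a homomorphism, and it is one-to-one since $P=X\cup\zeta(X)$.

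(2) With $b=a^{\prime\ast}$, the image of $(a\wedge a^{\prime\ast})^{n(\prime\ast)}$ under $\eta$ is $(\Box^nb,\Box^{n+1}b)$, and $b$ ranges over $\Sk(A)$.

(3) The $pm$-subspaces are the sets $Z\cup\zeta(Z)$ where $Z\subseteq X$ is closed and $\di Z=Z$.

(4) A point that is both minimal and maximal is fixed by $\zeta$, and so forms a $pm$-subspace. Hence there is no such point, and $X$ and $\zeta(X)$ are complementary clopen sets. Any $(U,V)\in L(\Sk(A))$ is then $\eta(U\cup\zeta(V))$.
\end{proof}

Without finite range, a variety need not be generated by its simple members. The next lemma shows that they nevertheless detect whether it lies in $\mathbf K_1$.

\begin{Lemma}\label{C2}
If a subvariety $\mathbf V$ of $\mathbf K$ is not contained in $\mathbf K_1$, then it has a simple member outside $\mathbf K_1$.
\end{Lemma}

\begin{proof}
Let $A\in\mathbf V\sm\mathbf K_1$ and let $X$ be the dual of $\Sk(A)$. Put $w(U)=\di^2U\sm\di U$. Given clopen sets $U$ and $V$, let
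\[W=(U\cap\di^2w(U))\cup(V\sm\di^2w(U)).\]
The set $W$ agrees with $U$ within distance $2$ of each point of $w(U)$, and with $V$ within distance $2$ of each point outside $\di^4w(U)$. So $w(U)\subseteq w(W)$ and $w(V)\subseteq\di^4w(W)$. By induction, for clopen sets $U_1,\ldots,U_m$ there is a clopen $U$ such that $w(U_i)\subseteq\di^4w(U)$ for every $i$.

Call a point {\it remote} if some point is at distance exactly $2$ from it. Each remote point lies in $w(U)$ for some clopen $U$, and, by Lemma \ref{C1}(2), there is a remote point $x_0$. A point in the component of $x_0$ that is not remote is a neighbour of $x_0$. Thus, for each $k$, the compact set $\di^k\{x_0\}$ is covered by finitely many sets $\di w(U_i)$, and there is a clopen $U$ with $x_0\in\Box^k\di^5w(U)$.

Let $F$ be the free algebra of $\mathbf V$ on one generator $g$, and let $p=g^{\ast\ast}$. It follows that the decreasing sequence $\Box^k\di^5w(p)$, $k<\omega$, consists of non-zero elements of $\Sk(F)$. In the dual of $\Sk(F)$, its intersection is a non-empty closed set $Z$ with $\di Z=Z$. By Lemma \ref{C1}(3), $F$ has a non-trivial quotient, and so a simple one, in whose skeleton $\di^5w(p)=1$. There $w(p)\neq0$, so the skeleton is not in $\mathbf{S5}$.
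\end{proof}

\section{Dominating sets}\label{SD}

This section and the next two are devoted to the proof of the following theorem.

\begin{Theorem}\label{D0}
Let $\mathbf W$ be a variety of $KTB$-algebras that satisfies $(\dagger)$ and has a simple member outside $\mathbf{S5}$. Then $\mathbf W=\mathbf{KTB}$.
\end{Theorem}

The simple members of $\mathbf W$ are closed under unions of chains. By the usual chain construction, the given simple algebra extends to a simple $E\in\mathbf W$ that is existentially closed amongst them. That is, a finite system of equations with parameters in $E$ has a solution in $E$ whenever it has one in a simple extension of $E$ belonging to $\mathbf W$.

{\it Until the end of Section \ref{SF}, $X$ is the dual of $E$, and subsets of $X$ are clopen unless otherwise stated.} Since $E$ is simple and not in $\mathbf{S5}$, every component of $X$ contains two points at distance exactly $2$.

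We say that $U$ {\it dominates} $V$ if $V\subseteq\di U$, and that $U$ and $V$ are {\it separated} if $U\cap\di V=\emptyset$. A set is {\it dominating} if it dominates $X$, and {\it thin} if its complement is dominating. A {\it halving} is a thin dominating set. A {\it domatic $n$-partition} is an ordered partition of $X$ into $n$ dominating sets. Thus $U$ is a halving precisely when $(U,X\sm U)$ is a domatic $2$-partition.

A property of a tuple of sets is {\it existential} if it is a disjunction, possibly infinite, of statements each of which says that a finite system of equations, with these sets as parameters, has a solution in $E$. Inclusion, disjointness, domination and separation are all expressed by equations. The next lemma is the only place where $(\dagger)$ is used, and we refer to it as {\it transfer}.

\begin{Lemma}\label{D1}
If one domatic $n$-partition has an existential property, then so has every domatic $n$-partition. In particular, if one halving has an existential property, then so has every halving.
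\end{Lemma}

\begin{proof}
Two domatic $n$-partitions $\bar D$ and $\bar D^\prime$ determine two embeddings of $C_n$ into $E$. By $(\dagger)$, there are a simple $B\in\mathbf W$ and embeddings $g,g^\prime\colon E\to B$ with $g(\bar D)=g^\prime(\bar D^\prime)$. A system that is solvable in $E$ with parameters $\bar D$ is then solvable in $B$ with parameters $g^\prime(\bar D^\prime)$. As $E$ is existentially closed, it is solvable in $E$ with parameters $\bar D^\prime$.
\end{proof}

A {\it labelling} is a continuous map from $X$ to a finite set of labels. Given a labelling, a {\it proper} neighbour of $x$ is one whose label differs from that of $x$. If $|N(x)|>d$ for every $x$, then, by compactness, there is a labelling for which every point has proper neighbours with $d$ different labels.

Part (1) below is the familiar greedy construction (cf. \cite{KST}). The existence of halvings is closely related to Miyazaki's splitting theorem \cite{Mi07b}.

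\begin{Lemma}\label{D2}
{\rm (1)} Given a labelling, every set $Z$ has a subset $J$, called a {\em kernel} of $Z$, such that no point of $J$, but every point of $Z\sm J$, has a proper neighbour in $J$.

{\rm (2)} Every thin set is contained in a halving.

{\rm (3)} A closed set that contains no $N(x)$ is contained in a thin set.
\end{Lemma}

\begin{proof}
(1) Let $Z_i$ consist of the points of $Z$ with the $i$th label. Put $J_i=Z_i\sm\di(\bigcup_{j<i}J_j)$ and $J=\bigcup_iJ_i$.

(2) Let $U$ be thin. Choose a labelling for which every point has a proper neighbour, and a kernel $J$ of $X\sm\di U$. Then $U\cup J$ is dominating. Each point of $U$ has a neighbour in $\di U\sm U$, and each point of $J$ has a proper neighbour. None of these neighbours lies in $U\cup J$, which is therefore thin.

(3) Otherwise, as $U$ ranges over the clopen sets containing the given set $F$, the sets $\Box U$ have the finite intersection property. A common point $x$ has $N(x)\subseteq F$.
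\end{proof}

\begin{Lemma}\label{D3}
Every point of $X$ has infinitely many neighbours.
\end{Lemma}

\begin{proof}
The property that each point of $U$ has at least $d$ neighbours in $V$ is existential. Indeed, it says that $U$ is covered by finitely many sets $\di V_1\cap\cdots\cap\di V_d$, where $V_1,\ldots,V_d$ are pairwise disjoint subsets of $V$.

Since every component has at least three points, every point has a neighbour in the open set $O=\{x\colon|N(x)|\geq3\}$. By compactness, $O$ contains a dominating set. Applying Lemma \ref{D2}(2) to the complement of that set, we see that $O$ contains a halving. By transfer it contains every halving, and so $O=X$.

Suppose that $d\geq2$ and $|N(x)|>d$ for every $x$. Choose a labelling for which every point has proper neighbours with $d$ different labels. A kernel of $X$ is then a halving each of whose points has at least $d$ neighbours outside it. By transfer, the same is true of every halving. Given $x$ and a neighbour $y\neq x$, Lemma \ref{D2} provides a halving that contains both. Hence $|N(x)|>d+1$, and the result follows by induction.
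\end{proof}

Our next objective is to split a halving into two parts, each of which dominates its complement. The following lemma isolates the step that will be iterated.

\begin{Lemma}\label{D4}
Let $R$ and $Q$ be disjoint sets that dominate one another, and let $R=R_1\cup R_2$ with $R_1\cap R_2=\emptyset$. Then $R\cup Q$ is the union of pairwise disjoint sets $D,S_1,S_2$ such that $D$ dominates $R\cup Q$ and, for $i=1,2$, $S_i$ dominates $D\cap(Q\cup R_i)$.
\end{Lemma}

\begin{proof}
Put
\[Q_0=Q\sm(\di R_1\cap\di R_2),\quad R_i^\prime=R_i\sm\di Q_0,\quad Q_1=Q\cap\di R_1^\prime\cap\di R_2^\prime,\]
and $Q_2=Q\sm(Q_0\cup Q_1)$. Place $R_i^\prime\cap\di Q_1$ in $S_i$, and place $Q_1$ and the rest of $R$ in $D$. A point of $Q_0$ has neighbours in exactly one $R_i$, and we place it in that $S_i$. A point of $Q_2$ has neighbours in at most one $R_i^\prime$. We place it in $S_1$ if it lies in $\di R_1^\prime$, and in $S_2$ otherwise.

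Each point of $Q_1$ has neighbours in both $S_1$ and $S_2$. A point of $R_i\sm R_i^\prime$ has a neighbour in $Q_0$, and a point of $R_i^\prime\sm\di Q_1$ has a neighbour in $Q_2$. In both cases this neighbour lies in $S_i$. Finally, $Q_1$ dominates $R\sm D$, and every point of $Q_0\cup Q_2$ has a neighbour in $R\sm(R_1^\prime\cup R_2^\prime)\subseteq D$.
\end{proof}

\begin{Lemma}\label{D5}
Every halving is the union of two disjoint sets, each of which dominates the complement of the halving.
\end{Lemma}

\begin{proof}
Fix a labelling for which every point has proper neighbours with four different labels. A {\it stage} is a triple $(D,S_1,S_2)$ of pairwise disjoint sets such that $D\subseteq\di S_1\cap\di S_2$ and $S_1\cup S_2\subseteq\di D$. By transfer, it is enough to find a stage at which $D$ is dominating, for then $X\sm D$ is a halving with the required property.

At a given stage, the points outside $D\cup S_1\cup S_2$ are {\it free}, and $Z$ denotes $X\sm\di D$. All points of $Z$ are free. The stage is {\it safe} if each point of $Z$ has a free proper neighbour. We start from the safe stage $(\emptyset,\emptyset,\emptyset)$ and enlarge it by two operations.

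(a) Suppose that the stage is safe and $Y\subseteq Z\cap\di(S_1\cup S_2)$. Let $R$ be a kernel of $Y$, and let $Q$ be the set of free points that have a proper neighbour in $R$. Then $R$ and $Q$ are disjoint, they dominate one another, and $Y\subseteq R\cup Q$. Put $R_1=R\cap\di S_2$ and $R_2=R\sm R_1\subseteq\di S_1$. Adding the three sets given by Lemma \ref{D4} to $D,S_1,S_2$, we obtain a new stage. The points that cease to be free are those of $R\cup Q$, and they all now lie in $\di D$.

(b) Suppose that the stage is safe, and let $i,j,k$ be distinct labels. Let $Y$ consist of the points of $Z$ all of whose free proper neighbours have labels in $\{i,j,k\}$. By the choice of labelling, each point of $Y$ has a neighbour that is not free, and this neighbour is not in $D$. So we may apply (a), and all labels occurring in $Q$ belong to $\{i,j,k\}$.

Let $z$ be a point that remains in $Z$. As $z\notin Y$, it had a free proper neighbour $y$ with label outside $\{i,j,k\}$. Then $y\notin Q$, and $y\notin R$ because $z\notin Q$. So $y$ is still free.

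Now let $Z_0$ consist of the points of the new $Z$ that have label $i$ and have free neighbours with labels $j$ and $k$. Add $Z_0$ to $D$, and add the free points of $\di Z_0$ with labels $j$ and $k$ to $S_1$ and $S_2$, respectively. The points $y$ above stay free, so the resulting stage is safe. At this and every later stage, a point of $Z$ that has label $i$ and has neighbours with labels $j$ and $k$ lies in $\di(S_1\cup S_2)$.

Apply (b) once for each ordered triple of distinct labels. We reach a safe stage with $Z\subseteq\di(S_1\cup S_2)$. Applying (a) with $Y=Z$ then makes $D$ dominating.
\end{proof}

\begin{Theorem}\label{D6}
For every $n\geq2$, $X$ has a domatic $n$-partition.
\end{Theorem}

\begin{proof}
Let $U$ be a halving and $V=X\sm U$. Split $U=U_0\cup U_1$ and $V=V_0\cup V_1$ as in Lemma \ref{D5}. Then $H=U_0\cup V_0$ is a halving, and it is the union of two disjoint sets that dominate one another. By transfer, so is every halving.

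Let $Z=X\sm\di V_1$, so that $Z\subseteq V_0$. The set $V_1\cup Z$ is a halving, and $V_1$ and $Z$ are separated. Hence $Z$ is itself the union of disjoint sets $R$ and $Q$ that dominate one another.

Split $H=H_1\cup H_2$ as in Lemma \ref{D5} and put $T_i=H_i\sm Z$. Both $T_1$ and $T_2$ dominate $V_1$, since no point of $V_1$ has a neighbour in $Z$. Their union contains $U_0$, and so dominates $Z$. Apply Lemma \ref{D4} with $R_1=R\cap\di T_2$ and $R_2=R\sm R_1\subseteq\di T_1$ to obtain $Z=D\cup S_1\cup S_2$. Then $V_1\cup D$ is a halving, and it is dominated by each of
\[T_1\cup S_1,\quad T_2\cup S_2,\quad U_1,\]
which are pairwise disjoint subsets of its complement.

By transfer, $U$ is dominated by each of three disjoint subsets of $V$, and $V$ by each of three disjoint subsets of $U$. Uniting them in pairs gives three disjoint dominating sets. The union of two of these is a halving that splits into two dominating sets. By transfer, every halving so splits, and the theorem follows by induction on $n$.
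\end{proof}

\section{Separated sets}\label{SE}

In this section we show that the two parts in Lemma \ref{D5} can be chosen to be separated. Equivalently, there is a reduction from $X$ onto the path with three vertices. The main case is that in which
\begin{equation}\label{far}
\di^3V\neq\di^2V\quad\mbox{for some set }V,
\end{equation}
and we fix such a $V$ for the next two lemmas.

Call a set $Y$ {\it long} if each of its points is joined, by paths inside $Y$, to two points whose distance in $X$ is at least $3$. This property is existential. Indeed, with $\delta(W)=Y\cap\di(Y\cap W)$, it says that $Y$ is covered by finitely many sets $\delta^k(W)\cap\delta^k(W^\prime)$ where $k\geq1$ and $W\cap\di^2W^\prime=\emptyset$.

\begin{Lemma}\label{E1}
Assume \eqref{far}. If $M$ is a halving and $x\in X$, then $M$ contains a point at distance exactly $2$ from $x$.
\end{Lemma}

\begin{proof}
There is a path $x_0\sim x_1\sim x_2\sim x_3$ with $x_0\notin\di^2V$ and $x_3\in V$. By Lemmas \ref{D3} and \ref{D2}(3), it lies in a thin set. The union of all such paths inside this thin set is clopen, non-empty, thin and long. Since $E$ is simple, there is a least $r$ such that $\di^rY=X$ for some thin long set $Y$. Fix such a $Y$.

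Suppose that $r\geq2$. The set $Y\cup(X\sm\di^{r-1}Y)$ is thin, because each of its points has a neighbour at distance exactly $1$ or exactly $r-1$ from $Y$. So it is contained in a halving $U$, and $X\sm U\subseteq\di^{r-1}Y$. Take a domatic $3$-partition $(D_1,D_2,D_3)$. By transfer, for $i=1,2$, there is a long $Y_i\subseteq D_i$ with $X\sm D_i\subseteq\di^{r-1}Y_i$. Then $Y_1\cup Y_2$ is long, it is thin as it misses $D_3$, and $\di^{r-1}(Y_1\cup Y_2)=X$. This contradicts the choice of $r$.

Thus $Y$ is a long halving and, by transfer, $M$ is long. Starting from a neighbour of $x$ in $M$, we can therefore follow a path inside $M$ that leaves $N(x)$. Its first point outside $N(x)$ is as required.
\end{proof}

\begin{Lemma}\label{E2}
Assume \eqref{far}. There is $m\geq3$ such that, for every halving $D$, the set $X\sm D$ is the union of pairwise separated sets $Y_1,\ldots,Y_m$ with
\[Y_s\subseteq\di^2(D\sm\di Y_s)\quad\mbox{for }1\leq s\leq m.\]
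\end{Lemma}

\begin{proof}
Since empty sets $Y_s$ are allowed, it is enough, by transfer, to find one such halving for some $m$.

Let $X_0=\di^3V\sm\di^2V$, and let $X_k$ be the set of points at distance exactly $k$ from $X_0$. Finitely many of these sets cover $X$. Each point of $X_0$ begins a path of length $3$ that ends in $V$. As $V\cap\di^2X_0=\emptyset$, this path passes through $X_1$, $X_2$ and $X_3$ in turn. Put
\[W=X_0\cup X_3\cup X_6\cup\cdots\quad\mbox{and}\quad M=\di W\sm W.\]
The set $M$ contains every $X_{3k+1}$, and so dominates every $X_{3k+2}$. It also dominates every $X_{3k}$, and $W$ dominates $M$. So $M$ is a halving. Moreover,
\begin{equation}\label{escape}
Y\subseteq\di^2(M\sm\di Y)
\end{equation}
holds for $Y=X_{3k}$. For $k\geq1$, take two steps towards $X_0$, arriving in $X_{3k-2}$. For $k=0$, take two steps along the path above, arriving in $X_2\cap\di X_3$.

Let $Z=X\sm\di W$ and $x\in Z$. By Lemma \ref{E1}, some $z\in M$ is at distance exactly $2$ from $x$. Choose separated sets $O$ and $O^\prime$ with $x\in O$ and $z\in O^\prime\subseteq M$. Then $x\in O\cap\di^2O^\prime$, and every subset $Y$ of this set satisfies \eqref{escape}. By compactness, there is a labelling such that every subset of $Z$ on which the label is constant satisfies \eqref{escape}. Let $J$ be a kernel of $Z$ for this labelling.

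The set $W\cup J$ is dominating and misses $M$, so its complement $D$ is a halving that contains $M$. The sets $X_{3k}$, together with the label classes of $J$, are pairwise separated, satisfy \eqref{escape}, and have union $X\sm D$.
\end{proof}

We shall apply Lemma \ref{E2} to many disjoint halvings at once, and combine the results by means of a finite combinatorial fact. Let $[m]=\{1,\ldots,m\}$. A {\it line in direction} $k$ is a subset of $[m]^n$ obtained by fixing all coordinates except the $k$th. For such a line $\lambda$ and $i\neq k$, let $\lambda^i$ be the set of the $m(m-1)$ points obtained from points of $\lambda$ by changing the $i$th coordinate to a different value.

\begin{Lemma}\label{E3}
For every $m\geq3$, there are $n\geq2$ and $f\colon[m]^n\to\{0,1\}$ such that, for every line $\lambda$ and each $\varepsilon\in\{0,1\}$, $f$ has the constant value $\varepsilon$ on some $\lambda^i$.
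\end{Lemma}

\begin{proof}
Choose the values of $f$ independently and uniformly at random. For a fixed line $\lambda$, the sets $\lambda^i$ are pairwise disjoint. So the requirement for $(\lambda,\varepsilon)$ fails with probability $p=(1-2^{-m(m-1)})^{n-1}$. This event depends on at most $nm^2$ values of $f$, each of which is involved in at most $2n^2m$ of the events. Hence each event is mutually independent of all but at most $d=2n^3m^3$ of the others. By the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}, the events can all be avoided provided that $ep(d+1)\leq1$, which holds for large $n$.
\end{proof}

\begin{Lemma}\label{E4}
There are separated sets $A_0$ and $A_1$ with $\di^2A_0=\di^2A_1=X$.
\end{Lemma}

\begin{proof}
If \eqref{far} fails then, as $E$ is simple, $\di^2A=X$ for every non-empty set $A$. Any two non-empty separated sets will do, and they exist because $E\notin\mathbf{S5}$.

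Assume \eqref{far}. Take $m$ from Lemma \ref{E2}, then $n$ and $f$ from Lemma \ref{E3}, and then a domatic partition $(D_1,\ldots,D_n)$. Let $X\sm D_i=Y_{i,1}\cup\cdots\cup Y_{i,m}$ be as in Lemma \ref{E2}, and write $\ell_i(x)=s$ when $x\in Y_{i,s}$. Neighbours that both lie outside $D_i$ have the same value of $\ell_i$. For $x\in D_i$, define a line in direction $i$ and a subset of it by
\begin{align*}
\lambda(x)&=\{\sigma\in[m]^n\colon\sigma_j=\ell_j(x)\mbox{ for all }j\neq i\},\\
\mu(x)&=\{\sigma\in\lambda(x)\colon x\in\di Y_{i,\sigma_i}\}.
\end{align*}
Let $A_\varepsilon$ consist of those $x\in X$ for which $f$ takes the value $\varepsilon$ at every point of $\mu(x)$ and at no fewer than $m-1$ points of $\lambda(x)$. These two sets are clopen.

To see that they are separated, suppose that $x\in A_0\cap D_i$, $y\in A_1\cap D_j$ and $x\sim y$. If $i=j$, then $\lambda(x)=\lambda(y)$, which is impossible because $2(m-1)>m$. If $i\neq j$, let $\sigma_i=\ell_i(y)$, $\sigma_j=\ell_j(x)$, and $\sigma_k=\ell_k(x)=\ell_k(y)$ for the remaining $k$. Then $\sigma\in\mu(x)\cap\mu(y)$, which is again impossible.

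Now let $x\in D_k$ and $\varepsilon\in\{0,1\}$. Choose $i\neq k$ such that $f$ has the value $\varepsilon$ on $\lambda(x)^i$, and put $s=\ell_i(x)$. By Lemma \ref{E2}, there are $y$ and $z$ with $x\sim y\sim z$ and $z\in D_i\sm\di Y_{i,s}$. We have $y\in D_i$, since otherwise $y\in Y_{i,s}$. So, for $j\notin\{i,k\}$, none of $x,y,z$ lies in $D_j$, and $\ell_j(z)=\ell_j(x)$. It follows that the $m-1$ points $\sigma\in\lambda(z)$ with $\sigma_i\neq s$ belong to $\lambda(x)^i$. They include all of $\mu(z)$, because $z\notin\di Y_{i,s}$. Hence $z\in A_\varepsilon$ and $x\in\di^2A_\varepsilon$.
\end{proof}

\begin{Theorem}\label{E5}
Every halving is the union of two separated sets, each of which dominates the complement of the halving.
\end{Theorem}

\begin{proof}
With $A_0$ and $A_1$ as in Lemma \ref{E4}, put $U_1=X\sm\di A_0$ and $U_0=X\sm\di U_1$. These sets are separated, $A_\varepsilon\subseteq U_\varepsilon$, and $\di U_0=\di A_0=X\sm U_1$. So the complement of $U_0\cup U_1$ is $\di U_0\cap\di U_1$. Each point of $U_0$ is within distance $2$ of $U_1$, and so has a neighbour in this complement. The same holds for $U_1$. Thus $U_0\cup U_1$ is a halving with the required property, and transfer applies.
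\end{proof}

\section{Graphs of large girth}\label{SF}

We now pass from the path with three vertices to the cube, which is a double cover of the complete graph on four vertices, and from there to covers of large girth. We regard a domatic $4$-partition as a labelling $\kappa\colon X\to[4]$.

\begin{Lemma}\label{F1}
For every domatic $4$-partition $\kappa$, there is a continuous map $\tau\colon X\to\mathbb Z_2$ such that, whenever $x\sim y$, we have $\tau(x)\neq\tau(y)$ if and only if $\kappa(x)\neq\kappa(y)$.
\end{Lemma}

\begin{proof}
Let $U$ be a halving, and split $U=U_0\cup U_1$ and $X\sm U=V_0\cup V_1$ as in Theorem \ref{E5}. Say that a pair of neighbours {\it crosses} a set if exactly one of them belongs to it. The sets $T_1=U_0\cup V_0$ and $T_2=U_0\cup V_1$ are halvings, and no pair of neighbours crosses both. By transfer from $T_1$ to $U$, there is a halving $T_3$ such that no pair of neighbours crosses both $U$ and $T_3$.

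A pair that crosses $T_1$ or $T_2$ also crosses $U$. So each pair of neighbours crosses at most one of $T_1,T_2,T_3$, whilst, for each $i$, every point belongs to a pair that crosses $T_i$. The three characteristic functions therefore form a reduction $q$ from $X$ onto the cube $\mathbb Z_2^3$.

Let $\kappa_0(x)$ be the class of $q(x)$ modulo $(1,1,1)$, and let $\tau(x)$ be the sum of the coordinates of $q(x)$. Then $\kappa_0$ is a domatic $4$-partition. For $x\sim y$, both $\kappa_0(x)\neq\kappa_0(y)$ and $\tau(x)\neq\tau(y)$ are equivalent to $q(x)\neq q(y)$. The lemma follows by transfer.
\end{proof}

The graphs in the next proof are the standard mod $2$ homology covers. The point is that a reduction onto a graph lifts to its cover.

\begin{Lemma}\label{F2}
For every $n\geq12$, there are reductions from $X$ onto finite $(n-1)$-regular graphs of arbitrarily large girth.
\end{Lemma}

\begin{proof}
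Consider reductions $h\colon X\to H$, where $H$ is a finite graph admitting a map to $[n]$ that is bijective on every $N(v)$. Such a graph is $(n-1)$-regular. By Theorem \ref{D6}, we may start with the complete graph on $[n]$. We show that the girth can always be at least doubled.

Since $n\geq12$, there is a map $c\colon H\to[4]$ that takes each value at least three times on every $N(v)$. Fix an edge $e=vw$ of $H$. For $a\in\{1,2\}$ and $b\in\{1,3\}$, let $c_{ab}$ agree with $c$ except that $c_{ab}(v)=a$ and $c_{ab}(w)=b$. Then $c_{ab}h$ is a domatic $4$-partition of $X$. Let $\tau_e$ be the sum of the four maps that Lemma \ref{F1} provides for these partitions.

Let $x\sim y$. Then $\tau_e(x)+\tau_e(y)$ is the parity of the number of pairs $(a,b)$ with $c_{ab}h(x)\neq c_{ab}h(y)$. If $\{h(x),h(y)\}=\{v,w\}$, this number is $3$. Otherwise the condition is independent of $a$ or of $b$, and the number is even. So $\tau_e(x)\neq\tau_e(y)$ precisely when $h(x)h(y)$ is the edge $e$.

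Let $\mathcal E$ be the set of edges of $H$, identified with the standard basis of $\mathbb Z_2^{\mathcal E}$. Form a graph on $H\times\mathbb Z_2^{\mathcal E}$ by joining $(v,\alpha)$ to $(w,\alpha+e)$ for each edge $e=vw$. The map $h^\prime(x)=(h(x),(\tau_e(x))_{e\in\mathcal E})$ satisfies $h^\prime(N(x))=N(h^\prime(x))$. It is therefore a reduction onto a union $H^\prime$ of components of this graph, and $H^\prime$ inherits a suitable map to $[n]$.

A cycle of $H^\prime$ projects to a closed walk in $H$ that never immediately retraces an edge and uses each edge an even number of times. The edges used contain a cycle of $H$. So the girth of $H^\prime$ is at least twice that of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D0}]
Suppose that an identity $t\approx1$ fails in $\mathbf{KTB}$, and let $k$ be the depth of nesting of $\di$ in $t$. There are a finite graph $G$, an assignment in $G^+$, and a vertex $g$ that does not belong to the value of $t$. By Lemma \ref{F2}, $\mathbf W$ contains $H^+$ for a finite regular graph $H$ of degree greater than $|G|$ and girth greater than $2k+1$.

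The vertices within distance $k$ of a vertex $v_0$ of $H$ form a tree in which each vertex of depth less than $k$ has at least $|G|$ children. Define a map $\varphi$ from this tree to $G$ by sending $v_0$ to $g$ and the children of each such vertex $v$ onto $N(\varphi(v))$. Then $\varphi(N(v))=N(\varphi(v))$ whenever $v$ has depth less than $k$. Pull the assignment back along $\varphi$. By induction on a term $s$ of depth at most $j\leq k$, a vertex $v$ of depth at most $k-j$ belongs to the value of $s$ if and only if $\varphi(v)$ does. So $t\approx1$ fails in $H^+$, and hence in $\mathbf W$.
\end{proof}

\section{Amalgamation and interpolation}\label{SG}

We begin with the positive part, which is known (see \cite{Ma79,GM}) and is included for completeness. An amalgam $g_1,g_2$ of $f_i\colon B_0\to B_i$ is a {\it superamalgam} if, for $\{i,j\}=\{1,2\}$, whenever $g_i(a)\leq g_j(b)$ there is $c\in B_0$ with $a\leq f_i(c)$ and $f_j(c)\leq b$. Let $\mathbf V(C_n)$ denote the variety generated by $C_n$.

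\begin{Lemma}\label{G1}
In each of $\mathbf V(C_1)$, $\mathbf V(C_2)$, $\mathbf{S5}$ and $\mathbf{KTB}$, any two embeddings with a common domain have a superamalgam.
\end{Lemma}

\begin{proof}
Let $h_i\colon X_i\to X_0$ be the dual reductions, and let $G$ be the set of pairs $(x_1,x_2)$ with $h_1(x_1)=h_2(x_2)$. Define $\sim$ on $G$ coordinatewise. The projections $\pi_i$ are onto and satisfy $\pi_i(N(x))=N(\pi_i(x))$, so $G^+$ is an amalgam. If the relations on $X_1$ and $X_2$ are transitive, or are equality, then so is that on $G$.

For $\mathbf V(C_2)$, the components of each $X_i$ have at most two points. Let $\iota$ be the involution whose orbits are the components. It commutes with $h_1$ and $h_2$, and in this case we join $(x_1,x_2)$ only to itself and to $(\iota x_1,\iota x_2)$. Then $G^+$ is an amalgam and is a product of copies of $C_1$ and $C_2$.

In all cases, if $\pi_i^{-1}(U)\subseteq\pi_j^{-1}(V)$, then the closed sets $h_i(U)$ and $h_j(X_j\sm V)$ are disjoint. A clopen set containing the first and missing the second is the required element $c$.
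\end{proof}

For a subvariety $\mathbf W$ of $\mathbf{KTB}$, let $\widehat{\mathbf W}$ be the variety $\{A\in\mathbf K\colon\Sk(A)\in\mathbf W\}$. By Lemma \ref{C1}(1), it consists of the algebras that embed into $L(B)$ for some $B\in\mathbf W$. It determines $\mathbf W$, since $B\in\mathbf W$ if and only if $L(B)\in\widehat{\mathbf W}$. The four varieties of Lemma \ref{G1} give $\mathbf K_0$, $\mathbf C_2$, $\mathbf K_1$ and $\mathbf K$, respectively.

\begin{Lemma}\label{G2}
{\rm (1)} If $\mathbf W\subseteq\mathbf{KTB}$ has the amalgamation property, or satisfies $(\dagger)$, then the same is true of $\widehat{\mathbf W}$.

{\rm (2)} If $\mathbf V\subseteq\mathbf K$ satisfies $(\dagger)$, then $\{B\in\mathbf{KTB}\colon L(B)\in\mathbf V\}$ is a variety that satisfies $(\dagger)$.
\end{Lemma}

\begin{proof}
Both $\Sk$ and $L$ preserve finiteness and, by Lemma \ref{C1}(3), simplicity.

(1) Given embeddings $A_0\to A_i$, let $B\in\mathbf W$ be an amalgam of their restrictions to the skeletons. The composites $A_i\to L(\Sk(A_i))\to L(B)$ agree on $A_0$, because $\eta$ is given by terms.

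(2) The class is a variety since $L$ preserves products, embeddings and surjections. Given embeddings of a finite $B_0$ into simple members $B_1$ and $B_2$, let $A\in\mathbf V$ be a simple amalgam of $L(B_1)$ and $L(B_2)$ over $L(B_0)$. Then $\Sk(A)$ is an amalgam of the given embeddings, and $L(\Sk(A))\cong A$ by Lemma \ref{C1}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A1}]
Clearly (1) implies (2). The varieties $\mathbf T$ and $\mathbf B$ have the amalgamation property, so (3) implies (1) by Lemmas \ref{G1} and \ref{G2}(1).

Assume (2), and let $\mathbf W$ be the variety of Lemma \ref{G2}(2). If $\mathbf V\not\subseteq\mathbf K_1$ then, by Lemmas \ref{C2} and \ref{C1}, $\mathbf W$ has a simple member outside $\mathbf{S5}$. By Theorem \ref{D0}, $\mathbf W=\mathbf{KTB}$, and so $\mathbf V=\mathbf K$ by Lemma \ref{C1}(1).

In view of \eqref{chain}, it remains to exclude $\mathbf V=\mathbf C_n$ for $n\geq3$. In this case $\mathbf W=\mathbf V(C_n)$, whose simple members are, by J\'onsson's lemma, the $C_m$ with $m\leq n$. Embed $C_2$ into $C_n$ in two ways, sending a fixed atom $a$ once to an atom and once to a coatom. In a simple amalgam $C_m$, the images of $a$ and $\neg a$ each lie above at least $n-1$ atoms. So $m\geq2n-2>n$, a contradiction.
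\end{proof}

We turn to logic. For a normal extension $\Lambda$ of $\mathsf{KTB}$, write $\Gamma\vdash\varphi$ if $\varphi$ follows from $\Gamma\cup\Lambda$ by modus ponens and necessitation. Let $p,q,r$ be disjoint tuples of variables, and let $\varphi=\varphi(p,q)$ and $\psi=\psi(p,r)$ be arbitrary formulas. Each property in Theorem \ref{A2} asks for a formula $\chi=\chi(p)$.
\begin{itemize}
\item {\it Craig interpolation}: if $\vdash\varphi\to\psi$, then $\vdash\varphi\to\chi$ and $\vdash\chi\to\psi$.
\item {\it Deductive interpolation}: if $\varphi\vdash\psi$, then $\varphi\vdash\chi$ and $\chi\vdash\psi$.
\item {\it Weak interpolation}: if $\varphi,\psi\vdash\bot$, then $\varphi\vdash\chi$ and $\chi,\psi\vdash\bot$.
\item The {\it projective Beth property}: if $\theta(p,q,x),\theta(p,q^\prime,x^\prime)\vdash x\leftrightarrow x^\prime$, where $q^\prime$ and $x^\prime$ are new variables, then $\theta(p,q,x)\vdash x\leftrightarrow\chi$.
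\end{itemize}
The links between these properties and amalgamation are due to Maksimova \cite{GM,Ma08}. In particular, Craig interpolation is equivalent to the existence of superamalgams in the corresponding variety, and it implies deductive interpolation and the projective Beth property. We recall the other short arguments that we need.

\begin{proof}[Proof of Theorem \ref{A2}]
Let $\mathbf W$ be the variety that corresponds to $\Lambda$. By Lemma \ref{G1} and the facts just quoted, (5) implies (1), and (1) implies (2) and (3).

To see that each of (2) and (3) implies (4), let $\varphi,\psi\vdash\bot$. Then $\vdash\neg\Box^k(\varphi\wedge\psi)$ for some $k$. Under (2), take an interpolant for $\varphi\vdash\neg\Box^k\psi$. Under (3), let $\theta(p,q,r,x)$ be
\[(x\to\Box x)\wedge(x\to\varphi)\wedge(\neg x\to\psi).\]
Suppose that $\theta(p,q,r,x)=\theta(p,q^\prime,r^\prime,x^\prime)=1$ in a member of $\mathbf W$. The fixed points of $\Box$ form a Boolean subalgebra, so $x\wedge\neg x^\prime\leq\Box^k(\varphi(p,q)\wedge\psi(p,r^\prime))=0$. By symmetry, $x=x^\prime$. Hence $\theta\vdash x\leftrightarrow\chi$ for some $\chi(p)$. Substituting $\top$ and $\bot$ for $x$ gives $\varphi\vdash\chi$ and $\psi\vdash\neg\chi$.

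Assume (4). Let $B_1,B_2\in\mathbf W$ be simple, with common subalgebra $B_0=B_1\cap B_2$. Regard their elements as variables, and let $\Gamma_i$ be the set of formulas in the variables $B_i$ that take the value $1$ in $B_i$. If $\Gamma_1\cup\Gamma_2\vdash\bot$, then $\varphi,\psi\vdash\bot$ for some $\varphi\in\Gamma_1$ and $\psi\in\Gamma_2$. A weak interpolant has its variables in $B_0$ and belongs to $\Gamma_1$, and so to $\Gamma_2$. This gives $\Gamma_2\vdash\bot$, which is false. Hence the Lindenbaum algebra of $\Gamma_1\cup\Gamma_2$ is non-trivial, and the natural homomorphisms into it from $B_1$ and $B_2$ form an amalgam.

Thus $\mathbf W$ satisfies $(\dagger)$. By Lemma \ref{G2}(1), $\widehat{\mathbf W}$ is one of the varieties listed in Theorem \ref{A1}. So $\mathbf W$ is trivial or is one of the four varieties of Lemma \ref{G1}, which is (5).
\end{proof}

\section{Concluding remarks}\label{SH}

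Transfer was applied only to domatic $2$-partitions and $4$-partitions. Consequently, in every subvariety of $\mathbf K$ other than the six, amalgamation already fails for two simple algebras over $L(C_2)$ or $L(C_4)$, which have $7$ and $31$ elements. This applies, in particular, to $\mathbf K_n$ for every $n\geq2$. Further, by the term equivalence established in \cite{CKS}, Theorem \ref{A1} also determines the varieties with the amalgamation property amongst regular de Morgan Heyting algebras that satisfy the Kleene inequality.

Our classification does not extend to the variety $\mathbf M$ of regular pseudocomplemented de Morgan algebras, which is obtained by dropping the Kleene inequality. That inequality corresponds to reflexivity, and Kostrzycka \cite{Ko18} showed that infinitely many extensions of the logic $\mathsf{KB}$ of symmetric relations have interpolation. The following is an algebraic counterpart of her result.

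\begin{Example}\label{H1}
{\rm For an odd prime $p$, let $F_p$ be the fence $0<1>2<\cdots<p$ with $\zeta(i)=p-i$, and let $A_p$ be its dual algebra. By \cite{ASV}, $A_p$ is simple and generates a discriminator variety.

Let $h\colon F_p\to P$ be dual to the inclusion of a subalgebra, with $|P|>1$. Then $h$ maps the points comparable with $i$ onto those comparable with $h(i)$. So $P$ is a fence, and the walk $h(0),\ldots,h(p)$ starts, turns back and finishes only at ends of $P$. The number of edges of $P$ therefore divides $p$. It follows that the only proper subalgebras of $A_p$ are the chains with two and three elements. Each of these, and $A_p$ itself, has exactly one embedding into $A_p$.

Hence the subdirectly irreducible members of the variety generated by $A_p$ can be amalgamated in $A_p$. By \cite{GL}, this suffices for the amalgamation property in a variety that has the congruence extension property and whose subdirectly irreducible members are closed under subalgebras. Thus infinitely many subvarieties of $\mathbf M$ have the amalgamation property.}
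\end{Example}

We do not know whether there are $2^\omega$ of them.

\small
\begin{thebibliography}{99}

\bibitem{ASV} M.~E.~Adams, H.~P.~Sankappanavar and J.~Vaz de Carvalho, {\it Varieties of regular pseudocomplemented de Morgan algebras}, Order {\bf 37} (2020), 529--557.

\bibitem{AS} N.~Alon and J.~H.~Spencer, {\it The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BS} S.~Burris and H.~P.~Sankappanavar, {\it A Course in Universal Algebra}, Springer, 1981.

\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev, {\it Modal Logic}, Oxford University Press, 1997.

\bibitem{CKS} J.~M.~Cornejo, M.~Kinyon and H.~P.~Sankappanavar, {\it Regular double $p$-algebras: a converse to a Katri\v n\'ak's theorem, and applications}, arXiv:2210.10387.

\bibitem{CS} J.~M.~Cornejo and H.~P.~Sankappanavar, {\it Amalgamation property in the subvarieties of Gautama and almost Gautama algebras}, arXiv:2409.13124.

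\bibitem{DJ} A.~Day and J.~Je\v zek, {\it The amalgamation property for varieties of lattices}, Trans. Amer. Math. Soc. {\bf 286} (1984), 251--256.

\bibitem{GM} D.~M.~Gabbay and L.~Maksimova, {\it Interpolation and Definability: Modal and Intuitionistic Logics}, Oxford University Press, 2005.

\bibitem{GL} G.~Gr\"atzer and H.~Lakser, {\it The structure of pseudocomplemented distributive lattices. II: Congruence extension and amalgamation}, Trans. Amer. Math. Soc. {\bf 156} (1971), 343--358.

\bibitem{JR} J.~J\"arvinen and S.~Radeleczki, {\it Representing regular pseudocomplemented Kleene algebras by tolerance-based rough sets}, J. Aust. Math. Soc. {\bf 105} (2018), 57--78.

\bibitem{Kal} J.~A.~Kalman, {\it Lattices with involution}, Trans. Amer. Math. Soc. {\bf 87} (1958), 485--491.

\bibitem{Kar} A.~V.~Karpenko, {\it Interpolation properties in the extensions of the logic of inequality}, Siberian Math. J. {\bf 51} (2010), no.~3.

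\bibitem{KST} A.~S.~Kechris, S.~Solecki and S.~Todorcevic, {\it Borel chromatic numbers}, Adv. Math. {\bf 141} (1999), 1--44.

\bibitem{Ko12} Z.~Kostrzycka, {\it On interpolation and Halld\'en-completeness in NEXT(KTB)}, Bull. Sect. Logic {\bf 41} (2012), 23--32.

\bibitem{Ko16} Z.~Kostrzycka, {\it Interpolation in normal extensions of the Brouwer logic}, Bull. Sect. Logic {\bf 45} (2016), 171--184.

\bibitem{Ko18} Z.~Kostrzycka, {\it On interpolation in NEXT(KB.Alt(2))}, Bull. Sect. Logic {\bf 47} (2018), 159--170.

\bibitem{Ma77} L.~L.~Maksimova, {\it Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras}, Algebra and Logic {\bf 16} (1977), 427--455.

\bibitem{Ma79} L.~L.~Maksimova, {\it Interpolation theorems in modal logics and amalgamable varieties of topological Boolean algebras}, Algebra and Logic {\bf 18} (1979), 348--370.

\bibitem{Ma08} L.~L.~Maksimova, {\it A weak form of interpolation in equational logic}, Algebra and Logic {\bf 47} (2008), 56--64.

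\bibitem{Mi07a} Y.~Miyazaki, {\it Kripke incomplete logics containing KTB}, Studia Logica {\bf 85} (2007), 303--317.

\bibitem{Mi07b} Y.~Miyazaki, {\it A splitting logic in NExt(KTB)}, Studia Logica {\bf 85} (2007), 381--394.

\bibitem{SV} S.~Santschi and N.~C.~Vooijs, {\it Interpolation above S4}, arXiv:2604.22020.

\end{thebibliography}

\end{document}
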